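# Cauchy identities for plane partitions weighted by descents and two wiring diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yeliussizov proved a product formula for plane partitions weighted by descents, using a bijection Φ with nonnegative integer matrices. We extend the formula to a skew Cauchy identity that depends on four infinite sequences of parameters and on two arbitrary wiring diagrams of the quadrant. The strongest previous extension, for refined canonical Grothendieck polynomials, is the case of straight wires with two of the sequences equal to zero. We also extend Φ to a bijection proving the skew Cauchy identity for refined Grothendieck polynomials, which solves a problem posed by Yeliussizov.

## 1. Introduction

Let $\mathrm{PP}(n,m)$ be the set of plane partitions with at most $n$ rows and entries at most $m$. Put $\mathrm{Des}(\pi)=\{(i,j):\pi_{ij}>\pi_{i+1,j}\}$. Yeliussizov [Y1, Theorems 3.2 and 4.1] showed that
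$$\Phi(\pi)=(d_{i\ell}),\qquad d_{i\ell}=\#\{j:\pi_{ij}=\ell>\pi_{i+1,j}\},$$
is a bijection from $\mathrm{PP}(n,m)$ to the $n\times m$ matrices over $\mathbb N=\{0,1,\dots\}$. Consequently
$$\sum_{\pi\in \mathrm{PP}(n,m)}\ \prod_{(i,j)\in\mathrm{Des}(\pi)}x_iz_{\pi_{ij}}=\Omega,\qquad \Omega:=\prod_{i,\ell}\frac1{1-x_iz_\ell}.\tag{1}$$
This is a specialization of a Cauchy identity for refined dual Grothendieck polynomials. Problem 5.7 of [Y1] asks for an extension of Φ that proves the Cauchy identity for Grothendieck polynomials and, more generally, the skew Cauchy identity of [Y2].

### Previous results

Amanov and Yeliussizov [AY] extended (1) to higher-dimensional partitions. Motegi and Scrimshaw [MS] gave further identities for refined dual Grothendieck polynomials.

For plane partitions, the most general Cauchy identity containing (1) that I know is the skew Cauchy identity of Iwao, Motegi and Scrimshaw [IMS1]. It concerns the refined canonical Grothendieck polynomials of Hwang, Jang, Kim, Song and Song [HJKSS], which have one sequence of row parameters and one of column parameters.

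Separate skew Cauchy identities are known with two sequences attached to columns (spin Hall–Littlewood functions [BP]) or to diagonals (free-fermionic Schur functions [ABPW, Na, BHS]). Common generalizations of Grothendieck polynomials and their duals appear in [GKL] and [AdY], but I know of no Cauchy identity stated for them. On the bijective side, Numata [Nu] treated a finite-sum Cauchy identity for straight shapes.

### New results

* **Theorem 1** is a skew Cauchy identity with four parameter sequences, routed through the quadrant by two arbitrary, independent wirings. Its functions are sums over plane partitions with explicit local weights. It contains the identity of [IMS1], and it gives a Cauchy identity for the hybrid Grothendieck polynomials of [GKL].
* **Theorem 2** is a product formula of the same form as (1), with three additional parameter sequences.
* **Theorem 3** is a bijection proving the skew Cauchy identity for refined Grothendieck polynomials. Both $\Phi^{-1}$ and skew RSK are special cases. This solves [Y1, Problem 5.7].

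Theorems 1 and 2 are proved algebraically. The use of biorthogonal rational functions and the Cauchy–Binet formula follows [BP, ABPW, HJKSS]. The new points are that biorthogonality survives arbitrary wirings, and that the one-variable determinant factors into $2\times2$ minors.

## 2. The identities

### Wirings

Cells $(i,j)$, $i,j\ge1$, are in matrix coordinates. A *wiring* declares each cell to be a *crossing* or a *turn*. Fix two wirings.

In the first wiring, put an indeterminate $a_j$ on the top edge of $(1,j)$ and an indeterminate $t_i$ on the left edge of $(i,1)$. Write $a_{ij}$ and $t_{ij}$ for the labels on the top and left edges of $(i,j)$. Labels propagate by
$$(a_{i+1,j},\,t_{i,j+1})=\begin{cases}(a_{ij},t_{ij})&\text{at a crossing},\\ (t_{ij},a_{ij})&\text{at a turn}.\end{cases}$$
In the same way, the second wiring produces labels $b_{ij},w_{ij}$ from indeterminates $b_j,w_i$. We add a column $0$ of crossings to both wirings, with $a_{i0}=b_{i0}=0$, $t_{i0}=t_i$ and $w_{i0}=w_i$.

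A star denotes the operation of exchanging the two wirings together with their labels, so that $a\leftrightarrow b$ and $t\leftrightarrow w$.

### Weights

For $k>l\ge0$ put
$$R_r(k,l;u)=\frac{u\prod_{l<j<k}(u-a_{rj})}{\prod_{l\le j\le k}(1-b_{rj}u)}.$$
Let $\mu\subseteq\lambda$ be partitions. Call row $r$ *empty* if $\lambda_r=\mu_r$. Set
$$\varepsilon_r=\begin{cases}R_r(\lambda_r,\mu_r;z)&\text{if }\lambda_r>\mu_r,\\[2pt] \dfrac1{(1-b_{rj}z)(1-a_{rj}b_{rj})}&\text{if }\lambda_r=\mu_r=j.\end{cases}$$

Next we define a factor $\rho_r$ for the pair of rows $r,r+1$. Put $k=\lambda_{r+1}$. Denote the labels of the cell $(r,k)$ by $a,b$ (top), $t,w$ (left), $a',b'$ (bottom) and $t',w'$ (right). Let $\theta(u)=(1-bu)/(1-wu)$. In cases 3–6 below it is understood that $k=\mu_r$ and that $(r,k)$ is a crossing of the second wiring.

| Case | Condition | $\rho_r$ |
|---|---|---|
| 1 | $k<\mu_r$; or $k=\mu_r$ and the second wiring turns at $(r,k)$ | $1$ |
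| 2 | $k>\mu_r$ | $\dfrac{R_r(k,\mu_r;t)(1-w't)}{R_r(k,\mu_r;z)(1-w'z)}$ |
| 3 | neither row is empty | $1-\dfrac{(z-a)(z-t)(b-w)}{z(1-wz)(1-ab)(1-bt)}$ |
| 4 | only row $r$ is empty | $\theta(z)/\theta(t)$ |
| 5 | only row $r+1$ is empty | $\theta(z)/\theta(t')$ |
| 6 | both rows are empty | $\theta(z)\theta(a')/\theta(t)$ |

Define
$$K_{\lambda\mu}(z)=\prod_{r\ge1}\varepsilon_r\rho_r\,\frac{1-w_rz}{1-w_rt_r},\qquad c_\lambda=\frac1{K_{\lambda\lambda}(0)}.$$
The factors with $r>\operatorname{len}\lambda$ equal $1$. Proposition 6 below shows that $K_{\lambda\mu}$ is a power series in $z$ and the parameters.

A plane partition $\pi$ of shape $\lambda/\mu$ with entries in $\{1,\dots,m\}$ is the same as a chain $\lambda=\lambda^1\supseteq\dots\supseteq\lambda^{m+1}=\mu$, in which the entry $\ell$ fills $\lambda^\ell/\lambda^{\ell+1}$. Put
$$\operatorname{wt}(\pi)=\prod_{\ell=1}^m c_{\lambda^{\ell+1}}K_{\lambda^\ell\lambda^{\ell+1}}(z_\ell),\qquad H_{\lambda/\mu}(\mathbf z)=\sum_\pi\operatorname{wt}(\pi),\qquad G_{\lambda/\mu}=\frac{c_\lambda}{c_\mu}H^*_{\lambda/\mu}.$$
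These functions are zero unless $\mu\subseteq\lambda$.

**Theorem 1.** *For every pair of wirings, $H_{\lambda/\mu}(\mathbf z)$ is symmetric in $\mathbf z=(z_1,\dots,z_m)$. For all partitions $\mu,\nu$ and $\mathbf x=(x_1,\dots,x_n)$,*
$$\sum_\lambda G_{\lambda/\mu}(\mathbf x)H_{\lambda/\nu}(\mathbf z)=\Omega\sum_\kappa G_{\nu/\kappa}(\mathbf x)H_{\mu/\kappa}(\mathbf z)\tag{2}$$
*as formal power series in all the indeterminates. In particular, $\sum_\lambda c_\lambda H^*_\lambda(\mathbf x)H_\lambda(\mathbf z)=\Omega$.*

Call the wirings *straight* if every cell is a crossing in both. In that case
$$c_\lambda=\prod_{r:\,\lambda_r>\lambda_{r+1}}(1-w_rt_r)(1-a_{\lambda_r}b_{\lambda_r})\prod_{r:\,\lambda_r=\lambda_{r+1}>0}(1-b_{\lambda_r}t_r)(1-a_{\lambda_r}w_r).$$
Put $q_0(x)=1$, and for $k\ge1$ put
$$q_k(x)=\frac{x\prod_{j=1}^{k-1}(x-b_j)}{\prod_{j=1}^k(1-a_jx)}.$$

**Theorem 2.** *Take straight wirings and set $t_i=1/x_i$ for $i\le n$. Writing $\lambda$ for the shape of $\pi$, we have*
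$$\sum_{\pi\in\mathrm{PP}(n,m)}c_\lambda\operatorname{wt}(\pi)\prod_{i=1}^nq_{\lambda_i}(x_i)=\prod_{i=1}^n\prod_{\ell=1}^m\frac{1-w_iz_\ell}{1-x_iz_\ell}\tag{3}$$
*as power series in $\mathbf z,a,b,w$ with coefficients in $\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}]$.*

### Special cases

**Descents.** For straight wirings and $a=b=0$, cases 3–6 all give $\rho_r=(1-w_rt_r)/(1-w_rz)$. Writing $y_+=\max(y,0)$, we obtain
$$c_\mu K_{\lambda\mu}(z)=z^{|\lambda/\mu|}\prod_r\Big(\frac{t_r}z\Big)^{(\lambda_{r+1}-\mu_r)_+}\prod_{r:\,\mu_r>\mu_{r+1}}\begin{cases}1-w_rz,&\lambda_{r+1}<\mu_r,\\1-w_rt_r,&\lambda_{r+1}\ge\mu_r.\end{cases}\tag{4}$$
If also $w=0$, a descent $(i,j)$ has weight $z_{\pi_{ij}}$ and every other cell of row $i$ has weight $t_i$. Thus (1) is the case $a=b=w=0$ of (3).

**Refined canonical Grothendieck polynomials.** For straight wirings and $b=w=0$, the determinant (7) below is the Jacobi–Trudi determinant of [HJKSS] for the dual refined canonical polynomials, up to the sign convention for $a$. Then (2) is the skew Cauchy identity of [IMS1].

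**Hybrid Grothendieck polynomials.** The polynomial $\mathbb G_\lambda(\mathbf z;t;w)$ of [GKL] is a sum over fillings of $\lambda$ by nonempty sets that weakly increase along rows and columns. The weight of a filling has:

* a factor $z_\ell$ for each column containing $\ell$;
* a factor $t_r$ for each cell of row $r$ whose maximum equals the minimum of the cell below;
* a factor $w_r$ for each nonminimal entry of a cell in row $r$.

Let $\alpha\subseteq\beta$ consist of the cells with minimum $<\ell$ and $\le\ell$, respectively. The letter $\ell$ occupies $\beta/\alpha$ and an arbitrary set of corners of $\alpha$. A chosen corner in row $r$ contributes $w_rt_r$ if the cell below it lies in $\beta$, and $w_rz_\ell$ otherwise.

By (4) and symmetry, $H_\lambda=\mathbb G_\lambda(\mathbf z;t;-w)$ for straight wirings and $a=b=0$. Theorem 1 therefore gives
$$\sum_\lambda\ \prod_{r:\,\lambda_r>\lambda_{r+1}}(1-t_rw_r)\cdot\mathbb G_\lambda(\mathbf x;w;-t)\,\mathbb G_\lambda(\mathbf z;t;-w)=\Omega .$$

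Two further cases are not used below. Straight wirings with $t=w=0$ give the column-parameter setting of [BP] at $q=0$. If all cells are turns, the labels are constant along diagonals, which is the setting of [Na, BHS].

## 3. A determinant for the weights

Define rational functions $P_{ik}(u)$, for $i\ge1$ and $k\ge0$, by $P_{10}=1$ and
$$P_{i,k+1}=P_{ik}\,\frac{u-a_{ik}}{1-b_{ik}u},\qquad P_{i+1,k}=P_{ik}\,\frac{1-w_{ik}u}{u-t_{ik}}.$$
The two recurrences are consistent because at every cell
$$\{a,t\}=\{a',t'\},\qquad\{b,w\}=\{b',w'\}.\tag{5}$$
Put
$$F_{ik}=\frac{P_{ik}}{1-b_{ik}u},\qquad \widetilde F_{ik}=\frac1{(u-a_{ik})P_{ik}}.$$
Since $P^*_{ik}(1/u)=1/P_{ik}(u)$, we have
$$F^*_{ik}(1/u)=u\widetilde F_{ik}(u).\tag{6}$$

Write $\oint f$ for $\frac1{2\pi \mathrm i}\int_{|u|=1}f\,du$, with all other variables small. Its Taylor expansion is the coefficient of $u^{-1}$ in the expansion of $f$ in those variables.

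Fix $N\ge1$. For partitions $\lambda,\mu$ with at most $N$ rows, define
$$J_{\lambda\mu}(\mathbf z)=\det\Big[\oint F_{i,\lambda_i}\widetilde F_{j,\mu_j}\prod_{\ell}\frac u{u-z_\ell}\Big]_{i,j=1}^N.\tag{7}$$
We now evaluate this for a single variable $z$.

**Lemma 4.** *Let $I=\oint F_{ik}\widetilde F_{jl}\,\frac u{u-z}$.*

*(a) If $i\le j$ and $k>l$, then $F_{ik}\widetilde F_{jl}$ is holomorphic in the unit disc, and $I=zF_{ik}(z)\widetilde F_{jl}(z)$.*

*(b) If $i\ge j$ and $k<l$, then $I=0$.*

*(c) If $i\ge j$ and $k=l$, then, with $\beta=b_{ik}$,*
$$I=\frac1{(1-\beta z)(1-\beta a_{jk})}\prod_{p=j}^{i-1}\frac{\beta-w_{pk}}{1-\beta t_{pk}}.$$

*Proof.* For (a), move from $(j,l)$ right to $(j,k)$ and then up to $(i,k)$. This writes $P_{ik}/P_{jl}$ as a product of factors of the form $(u-\alpha)/(1-\beta u)$. The first numerator is $u-a_{jl}$, which cancels the remaining denominator of $\widetilde F_{jl}$. Hence the only pole of the integrand in the disc is $u=z$.

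Substituting $u=1/v$ and using (6) gives, for all indices,
$$I=\oint\frac{F^*_{jl}(v)\widetilde F^*_{ik}(v)}{1-zv}.\tag{8}$$
In case (b) this integrand is holomorphic in the disc, by the starred form of (a). In case (c) it equals
$$\frac1{(v-b_{ik})(1-zv)(1-a_{jk}v)}\prod_{p=j}^{i-1}\frac{v-w_{pk}}{1-t_{pk}v},$$
and we take the residue at $b_{ik}$. ∎

**Lemma 5.** *Let $A$ be an $N\times N$ matrix over a field, with nonzero diagonal entries. Suppose that for each $r$ at least one of the blocks $(A_{ij})_{i\le r\le j}$ and $(A_{ij})_{j\le r\le i}$ has rank one. Then*
$$\det A=\prod_{r=1}^NA_{rr}\prod_{r=1}^{N-1}\Big(1-\frac{A_{r,r+1}A_{r+1,r}}{A_{rr}A_{r+1,r+1}}\Big).$$

*Proof.* This is clear for $N\le2$. Otherwise choose $1<r<N$. By the rank condition, the Schur complement of $A_{rr}$ in $A$ is block triangular. Its diagonal blocks are the Schur complements of $A_{rr}$ in the principal submatrices $A_{[1,r]}$ and $A_{[r,N]}$. Hence
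$$\det A=\det A_{[1,r]}\det A_{[r,N]}/A_{rr}.$$
Both submatrices inherit the hypothesis, so induction applies. ∎

**Proposition 6.** *We have $J_{\lambda\mu}(z)=0$ unless $\mu\subseteq\lambda$, and $J_{\lambda\mu}(0)=0$ unless $\mu=\lambda$. If $\mu\subseteq\lambda$ and $\operatorname{len}\lambda<N$, then*
$$J_{\lambda\mu}(z)=K_{\lambda\mu}(z)\prod_{r<N}\frac{1-w_rt_r}{1-w_rz}.$$

*Proof.* Let $A$ be the matrix in (7). If $\lambda_r<\mu_r$, the block $j\le r\le i$ vanishes by Lemma 4(b). If $\lambda_r>\mu_r$ and $z=0$, the block $i\le r\le j$ vanishes by Lemma 4(a). In either case the side lengths of the zero block sum to $N+1$, so $\det A=0$.

Now let $\mu\subseteq\lambda$. For $k>l$ we have $uF_{rk}\widetilde F_{rl}=R_r(k,l;u)$. Thus Lemma 4(a) and (c) give $A_{rr}=\varepsilon_r\ne0$.

*The rank condition.* If $\lambda_r>\mu_r$, the block $i\le r\le j$ has rank one by Lemma 4(a).

Suppose instead that $\lambda_r=\mu_r=k$, and consider the block $j\le r\le i$. By Lemma 4(b), an entry of this block vanishes unless $\lambda_i=\mu_j=k$. Fix $i\ge r$ with $\lambda_i=k$.

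* Suppose the second wiring turns at some cell $(p,k)$ with $r\le p<i$, and take the largest such $p$. Then $b_{ik}=w_{pk}$, so row $i$ of the block vanishes by Lemma 4(c).
* Otherwise $b_{ik}=b_{rk}$, and Lemma 4(c) shows that row $i$ of the block is a multiple of row $r$.

So Lemma 5 applies.

*The $2\times2$ factors.* We claim that
$$\rho:=1-\frac{A_{r,r+1}A_{r+1,r}}{A_{rr}A_{r+1,r+1}}$$
equals $\rho_r$. Use the notation of the table, with $k=\lambda_{r+1}$. By (5),
$$F_{r+1,k}=F_{rk}\,\frac{1-w'u}{u-t},\qquad\widetilde F_{r+1,k}=\widetilde F_{rk}\,\frac{u-t'}{1-wu}.\tag{9}$$
Whenever neither row is empty, Lemma 4(a) gives
$$\rho=1-\frac{A_{r+1,r}}{zF_{r+1,k}(z)\widetilde F_{r,\mu_r}(z)}.\tag{10}$$

*Case 1.* Here $A_{r+1,r}=0$, by Lemma 4(b), or by Lemma 4(c) with $b'=w$. So $\rho=1$.

*Case 2.* Neither row is empty. Put $Q(u)=R_r(k,\mu_r;u)(1-w'u)$. By (9), $uF_{r+1,k}\widetilde F_{r,\mu_r}=Q(u)/(u-t)$. Hence $A_{r+1,r}=(Q(z)-Q(t))/(z-t)$, and (10) gives $\rho=Q(t)/Q(z)$.

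In cases 3–6 we have $b'=b$ and $w'=w$. By Lemma 4(c) and (5),
$$A_{r+1,r}=\frac{b-w}{(1-bz)(1-ab)(1-bt)}=\frac{b-w}{(1-bz)(1-a'b)(1-bt')}.$$

*Case 3.* Insert this in (10), together with
$$zF_{r+1,k}(z)\widetilde F_{rk}(z)=\frac{z(1-wz)}{(z-t)(z-a)(1-bz)}.$$

*Case 4.* By Lemma 4 and (9),
$$\frac{A_{r,r+1}}{A_{r+1,r+1}}=\frac{z-t}{1-wz},\qquad \frac{A_{r+1,r}}{A_{rr}}=\frac{b-w}{1-bt}.$$
Therefore
$$\rho=1-\frac{(z-t)(b-w)}{(1-wz)(1-bt)}=\frac{(1-bz)(1-wt)}{(1-wz)(1-bt)}=\frac{\theta(z)}{\theta(t)}.$$

*Case 5.* Now $A_{r,r+1}/A_{rr}=(z-t')/(1-wz)$ and $A_{r+1,r}/A_{r+1,r+1}=(b-w)/(1-bt')$. The same computation gives $\rho=\theta(z)/\theta(t')$.

*Case 6.* Put $f(v)=\dfrac{1-tv}{(1-zv)(1-a'v)}$. By (8),
$$A_{r,r+1}=\oint\frac{f(v)}{(v-b)(v-w)}=\frac{f(b)-f(w)}{b-w}.$$
Also $A_{r+1,r}/(A_{rr}A_{r+1,r+1})=(b-w)/f(b)$. So $\rho=f(w)/f(b)=\theta(z)\theta(a')/\theta(t)$.

This proves $\det A=\prod_{r\le N}\varepsilon_r\prod_{r<N}\rho_r$. If $\operatorname{len}\lambda<N$, then $\varepsilon_N=1$ and the factors of $K_{\lambda\mu}$ with $r\ge N$ equal $1$. The formula follows. ∎

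## 4. Proofs of Theorems 1 and 2

We use three standard facts about Schur functions [Mac, I.5 and Example I.5.26]: the Jacobi–Trudi formula $s_{\alpha/\beta}=\det[h_{\alpha_i-\beta_j-i+j}]$, the branching rule, and the identity
$$\sum_\gamma s_{\gamma/\alpha}(\mathbf x)s_{\gamma/\beta}(\mathbf z)=\Omega\sum_\kappa s_{\beta/\kappa}(\mathbf x)s_{\alpha/\kappa}(\mathbf z).\tag{11}$$

### Convergence conventions

The *order* of a power series is the least total degree of its monomials. We also use the grading in which $u,z,a,t$ have degree $1$ and $x,b,w$ have degree $-1$. A series that is homogeneous of degree $d$ in this grading has order at least $|d|$.

The matrices below are indexed by partitions with at most $N$ rows. In each of them, the $(\alpha,\beta)$ entry has order at least $\big||\alpha|-|\beta|\big|$. Such matrices form an associative algebra closed under transposition, and all sums defining products converge.

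### Conjugation to Schur functions

For $i\le N$ put $p_{ik}=F_{ik}/P_{N0}$. This is a power series in $u$ and the parameters. It is homogeneous of degree $k+N-i$, and it reduces to $u^{k+N-i}$ when the parameters vanish. Define
$$M_{\lambda\alpha}=\det\big([u^{\alpha_j+N-j}]\,p_{i,\lambda_i}\big)_{i,j=1}^N,\qquad S(\mathbf z)_{\alpha\beta}=s_{\alpha/\beta}(\mathbf z).$$
The entry $M_{\lambda\alpha}$ is homogeneous of degree $|\lambda|-|\alpha|$. All entries of $M-\mathrm{Id}$ have positive order, so $M$ is invertible by the geometric series.

By (6), the $(i,j)$ entry of the matrix in (7) is
$$\sum_{d,e\ge0}\big([u^d]p_{i,\lambda_i}\big)\,h_{d-e}(\mathbf z)\,\big([u^e]p^*_{j,\mu_j}\big).$$
Applying Cauchy–Binet twice, and then Jacobi–Trudi, gives
$$J(\mathbf z)=M\,S(\mathbf z)\,M^{*T}.\tag{12}$$
By Proposition 6, the matrix $\Delta:=J(0)=MM^{*T}$ is diagonal. Its diagonal entries $\Delta_\lambda$ have constant term $1$, and
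$$M^{*T}\Delta^{-1}M=\mathrm{Id},\qquad \Delta^*=\Delta^T=\Delta.\tag{13}$$
Proposition 6 also gives $\Delta_\lambda=c_\lambda^{-1}\prod_{r<N}(1-w_rt_r)$ when $\operatorname{len}\lambda<N$.

Thus $J(\mathbf z)\Delta^{-1}=MS(\mathbf z)M^{-1}$. The branching rule says $S(\mathbf z)=S(z_1)\cdots S(z_m)$, so
$$J(\mathbf z)\Delta^{-1}=J(z_1)\Delta^{-1}\cdots J(z_m)\Delta^{-1}.$$
Expand the right side as a sum over chains and apply Proposition 6 to each factor. For $\operatorname{len}\lambda<N$ this gives
$$H_{\lambda/\mu}(\mathbf z)=\sigma(\mathbf z)\,\frac{J_{\lambda\mu}(\mathbf z)}{\Delta_\mu},\qquad\sigma(\mathbf z)=\prod_{r<N}\prod_{\ell}(1-w_rz_\ell).\tag{14}$$
In particular, $H_{\lambda/\mu}$ is symmetric and homogeneous of degree $|\lambda|-|\mu|$. Homogeneity shows that the sum on the left of (2) converges.

### Proof of Theorem 1

Fix $\mu,\nu$ and take $N>\max(\operatorname{len}\mu,\operatorname{len}\nu)$. Write $\equiv$ for equality modulo series of order at least $N-|\mu|$. By (12) and (13),
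$$J^*(\mathbf x)^T\Delta^{-1}J(\mathbf z)=M\,S(\mathbf x)^TS(\mathbf z)\,M^{*T},$$
$$J(\mathbf z)\Delta^{-1}J^*(\mathbf x)^T=M\,S(\mathbf z)S(\mathbf x)^T\,M^{*T}.$$
By (11), the $(\alpha,\beta)$ entry of $\Omega S(\mathbf z)S(\mathbf x)^T-S(\mathbf x)^TS(\mathbf z)$ is
$$\sum_{\operatorname{len}\gamma>N}s_{\gamma/\alpha}(\mathbf x)s_{\gamma/\beta}(\mathbf z).$$
For such $\gamma$, the product $M_{\mu\alpha}s_{\gamma/\alpha}(\mathbf x)$ has order at least $|\gamma|-|\mu|>N-|\mu|$. Taking $(\mu,\nu)$ entries therefore gives
$$\sum_{\operatorname{len}\lambda\le N}\frac{J^*_{\lambda\mu}(\mathbf x)J_{\lambda\nu}(\mathbf z)}{\Delta_\lambda}\equiv\Omega\sum_\kappa\frac{J^*_{\nu\kappa}(\mathbf x)J_{\mu\kappa}(\mathbf z)}{\Delta_\kappa}.$$

Terms with $\operatorname{len}\lambda\ge N$ are $\equiv0$, both here and in (2). Multiply the congruence by $\sigma(\mathbf z)\sigma^*(\mathbf x)/\Delta_\nu$ and use (14). Since $\Delta_\mu/\Delta_\lambda=c_\lambda/c_\mu$ and $\Delta_\kappa/\Delta_\nu=c_\nu/c_\kappa$, the two sides of (2) are congruent. Neither side depends on $N$, and $N$ can be arbitrarily large, so they are equal. ∎

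### Proof of Theorem 2

Take $N=n+1$ and variables $x_1,\dots,x_N$. For now the $t_r$ remain indeterminates. For straight wirings,
$$p^*_{ik}(x)=q_k(x)\prod_{r=i}^n\frac{x-w_r}{1-t_rx}.$$
Define a row vector $B$ by
$$B_\lambda=\det\Big[q_{\lambda_i}(x_j)\prod_{r<i}(1-t_rx_j)\prod_{r=i}^n(x_j-w_r)\Big]_{i,j=1}^N.$$
By Cauchy–Binet and the bialternant formula, $B_\lambda$ equals $\sum_\alpha M^*_{\lambda\alpha}s_\alpha(x_1,\dots,x_N)$ times a factor independent of $\lambda$. Identity (11) gives $\sum_\alpha s_\alpha(\mathbf x)s_{\alpha/\beta}(\mathbf z)=\Omega s_\beta(\mathbf x)$. With (12) and (13), it follows that
$$B\Delta^{-1}J(\mathbf z)=\Omega B.$$

Set $x_N=0$. Then $B_\lambda=0$ whenever $\lambda_N>0$, because the last column vanishes. Taking the entry indexed by $\varnothing$ and using (14), we get
$$\sum_{\operatorname{len}\lambda\le n}c_\lambda B_\lambda H_\lambda(\mathbf z)=B_\varnothing\prod_{i\le n}\prod_\ell\frac{1-w_iz_\ell}{1-x_iz_\ell}.\tag{15}$$

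We check that the substitution $t_i=1/x_i$ is legitimate. Each summand is a power series in $\mathbf z,a,b,w$ whose coefficients are polynomials in $x,t$. This is clear for $c_\lambda B_\lambda$, and it follows from homogeneity for $H_\lambda$.

Moreover, if $\alpha_1>\beta_1$, Lemma 4(a) shows that the first row of the matrix defining $J_{\alpha\beta}(z)$ is divisible by $z\prod_{\beta_1<j<\alpha_1}(z-a_j)$. Hence $H_\lambda$ has order at least $\lambda_1$ in $\mathbf z,a$. So each monomial in $\mathbf z,a,b,w$ occurs in only finitely many summands of (15).

After the substitution, the matrix defining $B_\lambda$ is upper triangular. Therefore $B_\lambda=B_\varnothing\prod_{i\le n}q_{\lambda_i}(x_i)$ with $B_\varnothing\neq0$. Cancelling $B_\varnothing$ gives (3). ∎

## 5. Extending the bijection Φ

In this section the wirings are straight and $a=b=w=0$. Then $c_\lambda=1$, and (4) and its starred form give
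$$H_{\lambda/\nu}(z)=z^{|\lambda/\nu|}\prod_r(t_r/z)^{(\lambda_{r+1}-\nu_r)_+},\qquad G_{\lambda/\mu}(x)=x^{|\lambda/\mu|}\prod_{r:\,\lambda_{r+1}<\mu_r}(1-t_rx).$$
The second formula holds when $\lambda/\mu$ is a horizontal strip, and otherwise $G_{\lambda/\mu}(x)=0$. These are the refined functions $g_{\lambda/\nu}$ and $G_{\lambda/\!/\mu}$. At $t_r=1$, identity (2) is the one in [Y1, Problem 5.7].

We first remove the signs. A *decorated strip* is a horizontal strip $\lambda/\mu$ together with a finitely supported sequence $e=(e_r)_{r\ge1}$ in $\mathbb N$, such that $e_r=0$ whenever $\lambda_{r+1}<\mu_r$. Its weight is $x^{|\lambda/\mu|}\prod_r(t_rx)^{e_r}$. One may think of $e_r$ as the blocked part of a jump in the particle interpretation of $G$ from [IMS2].

A *decorated tableau* of shape $\lambda/\mu$ is a chain $\lambda=\lambda^1\supseteq\dots\supseteq\lambda^{n+1}=\mu$ of decorated strips, where the $i$th strip is weighted with $x_i$. Summing geometric series shows that decorated tableaux of shape $\lambda/\mu$ have generating function
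$$G_{\lambda/\mu}(\mathbf x)\prod_{i\le n}\prod_{r\ge1}(1-t_rx_i)^{-1}.$$
The extra factor does not depend on the shape. So the following theorem proves (2) bijectively in this case.

**Theorem 3.** *Fix $\mu,\nu,n,m$. The local rule (16) below defines a weight-preserving bijection between:*

* *triples $(D,P,Q)$, where $D$ is an $n\times m$ matrix over $\mathbb N$ with weight $\prod(x_iz_\ell)^{d_{i\ell}}$, and, for some $\kappa$, $P$ is a plane partition of shape $\mu/\kappa$ and $Q$ is a decorated tableau of shape $\nu/\kappa$;*
* *pairs $(\pi,T)$, where, for some $\lambda$, $\pi$ is a plane partition of shape $\lambda/\nu$ and $T$ is a decorated tableau of shape $\lambda/\mu$.*

*The plane partitions have entries in $\{1,\dots,m\}$. The bijection has the following special cases.*

*(i) On objects whose weight contains no $t_r$, it is the skew RSK correspondence in its growth-diagram form.*

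*(ii) Let $\mu=\nu=\varnothing$, so that $Q$ is just a list of decorations $(E_{ir})_{r\ge1}$ for $i\le n$. If $E_{ir}\ge|D|:=\sum d_{i\ell}$ whenever $i+r\le n$, then $\pi=\Phi^{-1}(D)$.*

*Proof.* **The local rule.** First let $n=m=1$. An input consists of $d\in\mathbb N$, a partition $\kappa\subseteq\mu$, and a decorated strip $(\nu/\kappa,e)$. An output consists of a partition $\lambda\supseteq\nu$ and a decorated strip $(\lambda/\mu,f)$.

If $\nu_{r+1}>\mu_r$ for some $r$, there are neither inputs nor outputs. Otherwise put
$$L_r=\max(\mu_{r+1},\nu_{r+1}),\qquad C_r=\min(\mu_r,\nu_r),$$
and define
$$\begin{aligned}&\lambda_1=\max(\mu_1,\nu_1)+d,\qquad U_r=L_r+C_r-\kappa_r+e_r,\\&\lambda_{r+1}=\min(\mu_r,U_r),\qquad f_r=U_r-\lambda_{r+1}.\end{aligned}\tag{16}$$

The conditions on an input are exactly $\nu_{r+1}\le\kappa_r\le C_r$, with $e_r=0$ unless $\kappa_r=\nu_{r+1}$. Hence $V_r=\kappa_r-e_r$ identifies the allowed pairs $(\kappa_r,e_r)$ with the integers $V_r\le C_r$.

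The conditions on an output are exactly $\lambda_1\ge\max(\mu_1,\nu_1)$ and $L_r\le\lambda_{r+1}\le\mu_r$, with $f_r=0$ unless $\lambda_{r+1}=\mu_r$. Hence $U_r=\lambda_{r+1}+f_r$ identifies the allowed pairs $(\lambda_{r+1},f_r)$ with the integers $U_r\ge L_r$.

Rule (16) is the reflection $U_r=L_r+C_r-V_r$. It preserves finite support, so it is a bijection.

**Weights.** The exponent of $t_r$ in the output is
$$f_r+(\lambda_{r+1}-\nu_r)_+=(U_r-C_r)_+=(L_r-V_r)_+=e_r+(\mu_{r+1}-\kappa_r)_+,$$
which is its exponent in the input. Since $\max(\mu_1,\nu_1)+\sum_r(L_r+C_r)=|\mu|+|\nu|$, the exponent of $x$ in the output is
$$\lambda_1+\sum_rU_r-|\mu|=d+|\nu|-\sum_rV_r,$$
again as in the input. On both sides, the total degree in $z$ and $t$ minus the degree in $x$ equals $|\mu|-|\nu|$. So the exponents of $z$ agree as well.

**General $n,m$.** We use a growth diagram in the sense of Fomin [F], with partitions $\lambda^{i,\ell}$ for $1\le i\le n+1$ and $1\le\ell\le m+1$. Place the chain of $P$ on $(\lambda^{n+1,\ell})_\ell$ and the decorated chain of $Q$ on $(\lambda^{i,m+1})_i$. In decreasing order of $i+\ell$, apply (16) with
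$$(\kappa,\mu,\nu,d)=(\lambda^{i+1,\ell+1},\lambda^{i+1,\ell},\lambda^{i,\ell+1},d_{i\ell}).$$
This produces $\lambda^{i,\ell}$ and a decoration $e^{i,\ell}$ of $\lambda^{i,\ell}/\lambda^{i+1,\ell}$. Read $\pi$ from $(\lambda^{1,\ell})_\ell$ and $T$ from $(\lambda^{i,1})_i$. Each step is reversible and preserves the weight in $x_i,z_\ell,t$. So the whole map is a weight-preserving bijection.

**Part (i).** If no $t_r$ occurs, all steps are horizontal strips with zero decoration. Then (16) becomes
$$\lambda_{r+1}=\max(\mu_{r+1},\nu_{r+1})+\min(\mu_r,\nu_r)-\kappa_r,$$
which is the local rule of skew RSK [SS, F].

**Part (ii).** Put $\gamma_{i\ell}=\lambda^{i,\ell}_1$. Whatever the decorations are,
$$\gamma_{i\ell}=d_{i\ell}+\max(\gamma_{i+1,\ell},\gamma_{i,\ell+1}),\tag{17}$$
with zero boundary values. In particular, all parts in the diagram are at most $|D|$.

In (16) we have $\lambda_{r+1}+f_r=U_r\ge\nu_{r+1}+e_r$. So $\lambda^{i,\ell}_{r+1}+e^{i,\ell}_r$ weakly increases as $\ell$ decreases, starting from $E_{ir}$.

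If $i+r\le n$, this gives $U_r\ge|D|\ge\lambda^{i+1,\ell}_r$ in the square $(i,\ell)$. If $i+r>n$, then $\lambda_r^{i+1,\ell}=0$, because $\lambda^{i+1,\ell}$ is built from $n-i$ horizontal strips. In both cases $\lambda^{i,\ell}_{r+1}=\lambda_r^{i+1,\ell}$.

It follows that $\lambda^{1,\ell}_i=\gamma_{i\ell}$, that is, $\gamma_{i\ell}=\#\{j:\pi_{ij}\ge\ell\}$. The number of descents with entry $\ell$ in row $i$ is therefore $\gamma_{i\ell}-\max(\gamma_{i+1,\ell},\gamma_{i,\ell+1})$. By (17) this is $d_{i\ell}$, so $\Phi(\pi)=D$. ∎

### A consequence for the up-hook volume

The *up-hook volume* is $|\pi|_{uh}=\sum_{(i,j)\in\mathrm{Des}(\pi)}(\pi_{ij}+i-1)$. By [Y1, Corollary 6.4], the pair $(\#\mathrm{Des},|\cdot|_{uh})$ is equidistributed with (trace, volume).

Comparing cases (i) and (ii) of Theorem 3 refines this. The argument needs only Φ and classical RSK. A bijective proof of an unspecified strengthening was announced in [AY].

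**Corollary 7.** *On plane partitions with a prescribed shape and a prescribed first row, the pairs*
$$\big(\#\mathrm{Des}(\pi),\,|\pi|_{uh}\big)\qquad\text{and}\qquad\big(\#\{(i,j):\pi_{ij}\ge i\},\,|\pi|\big)$$
*are equidistributed.*

*Proof.* Put $\gamma(\pi)_{i\ell}=\#\{j:\pi_{ij}\ge\ell\}$. The map $\gamma$ is a volume-preserving bijection from $\mathrm{PP}(n,m)$ to the weakly decreasing $n\times m$ arrays over $\mathbb N$. The trace of $\gamma(\pi)$ is $\#\{(i,j):\pi_{ij}\ge i\}$.

Given $\pi$, apply Theorem 3 to $D=\Phi(\pi)$, with $\mu=\nu=\varnothing$ and zero decorations. The two output chains interlace, so they form the diagonals of such an array:
$$\gamma'_{r,\ell+r-1}=\lambda_r^{1,\ell},\qquad\gamma'_{i+r-1,r}=\lambda_r^{i,1}.$$
Define $\pi'$ by $\gamma(\pi')=\gamma'$. Then $\pi\mapsto\pi'$ is a bijection of $\mathrm{PP}(n,m)$.

Preservation of weights gives
$$|\lambda^{1,\ell}|=\sum_{i}\sum_{\ell'\ge\ell}d_{i\ell'},\qquad|\lambda^{i,1}|=\sum_{i'\ge i}\sum_\ell d_{i'\ell}.$$
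Hence $\operatorname{tr}\gamma'=|D|=\#\mathrm{Des}(\pi)$ and $|\pi'|=\sum(i+\ell-1)d_{i\ell}=|\pi|_{uh}$.

Since (17) does not depend on the decorations, $\gamma'$ and $\gamma(\pi)$ have the same first column and the same first row. So $\pi'$ and $\pi$ have the same shape and the same first row. ∎
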